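\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Quantum capacities of two non-degradable families of fading channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study loss channels whose transmissivity changes at random from use to use and is revealed to the receiver but not to the sender. For the bosonic pure-loss channel we determine the quantum capacity, at every energy, for a class of fading laws defined by a convex order. This class contains channels that are not degradable and not even less noisy. For the amplitude damping channel we prove the reverse data processing inequality conjectured by Smith and Wu, with the best constant. We also obtain the quantum and private capacities of every less noisy fading amplitude damping channel, and we identify exactly the fading laws for which the private capacity is zero.
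\end{abstract}

\section{Introduction}
\label{se:intro}

Consider an optical link whose transmissivity $\eta$ equals $0.9$ with probability $p$ and $0.4$ otherwise, independently from use to use. The receiver learns $\eta$, and the sender may use $N$ photons per mode on average. If $p\ge\frac12$ the channel is \emph{degradable}. The standard argument for such channels \cite{ds05,wpg07,wq18} then shows that the quantum capacity is
\begin{equation}\label{eq:G}
G(N)=\E\big[g(\eta N)-g((1-\eta)N)\big],\qquad g(x)=(x+1)\log(x+1)-x\log x .
\end{equation}

If $p<\frac12$ the channel is not degradable. It is not \emph{less noisy} \cite{wat12} or \emph{informationally degradable} \cite{cls17} either (Claim \ref{cl:incl}), so none of these criteria for a single-letter capacity applies. We show that \eqref{eq:G} nevertheless remains the capacity for all $p\ge\frac38$ and all $N$. For instance, at $p=0.4$ the capacity tends to $0.917$ qubits per use as $N\to\infty$. The upper bound obtained by revealing $\eta$ to the sender is $1.268$. The example belongs to a class of fading laws, described by an explicit family of inequalities, for which we prove \eqref{eq:G}.

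A sender who is limited to at most one photon sees a fading \emph{amplitude damping} channel. Without fading its capacity is known \cite{gf05}. Smith and Wu \cite{sw24} studied mixtures of a degradable and an antidegradable amplitude damping channel. They conjectured that a noisier amplitude damping channel retains a fixed fraction of the mutual information that a cleaner one shares with any quantum reference system. They showed that this would give non-degradable channels with additive coherent information. Inequalities of this type are studied further in \cite{bgsw24}. To our knowledge the conjecture has remained open. We prove it, and we decide exactly which fading laws are informationally degradable.

\subsection{Observation}

The converse for a degradable channel uses the degrading map only to show that the receiver's relative entropy is at least the environment's. For the converse it is enough to have this inequality when the second argument of the relative entropy is built from the optimal input. For classical broadcast channels, comparing the receivers at a single input is the idea behind Nair's essentially less noisy receivers \cite{nai10}.

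In a fading channel both relative entropies are averages of one function of $\eta$, taken under the laws of $\eta$ and of $1-\eta$. Data processing says only that this function is increasing. We show that it has more structure. For a bosonic mode with a thermal second argument, it is convex in the inverse temperature of the output. For a qubit with an arbitrary second argument, it is a constant plus a positive mixture of the functions $\eta/(\eta+r(1-\eta))$, $r>0$.

\begin{remark}
These two facts, Lemmas \ref{le:convex} and \ref{le:rep}, are the new ingredients. We do not determine the capacity for every fading law. In the bosonic case we give a sufficient and a necessary condition for \eqref{eq:G} to be the capacity, and there is a gap between them.
\end{remark}

Section \ref{se:defn} fixes the notation. Section \ref{se:cap} gives the capacity of a fading pure-loss channel that is dominant at a thermal state, and Section \ref{se:class} exhibits a class of fading laws with this property. Section \ref{se:qubit} treats amplitude damping. Section \ref{se:inc} compares the various classes. The calculations for the example above are in the Appendix.

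\section{Definitions and notation}
\label{se:defn}

Logarithms in formulas are natural. We write $S$ for von Neumann entropy, $D$ for relative entropy, $h$ for binary entropy, and $(x)_+=\max(x,0)$.

Let $a$ be the annihilation operator of a mode $A$, and let $\cH_d$ be the span of the number states $\ket0,\dots,\ket d$. For $\eta\in[0,1]$ define an isometry from $A$ to $BE$ by
\[
K_\eta\ket k=\frac{(b^\dagger)^k}{\sqrt{k!}}\ket{00},\qquad b=\sqrt\eta\,a_B+\sqrt{1-\eta}\,a_E .
\]
The \emph{pure-loss channel} is $\cL_\eta(\rho)=\Tr_E K_\eta\rho K_\eta^\dagger$. Its complement is $\cL_{1-\eta}$, and $\cL_\theta\cL_\eta=\cL_{\theta\eta}$. Its restriction to $\cH_1$ is the \emph{amplitude damping channel} $\cA_\eta$, whose damping probability is $1-\eta$. A channel applied to a state of $VA$ is understood to act as the identity on $V$.

The thermal state $\sigma_M$ is diagonal, with entries $M^j/(M+1)^{j+1}$, $j\ge 0$. It satisfies $S(\sigma_M)=g(M)$ and $\cL_\eta(\sigma_M)=\sigma_{\eta M}$. We put
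\[
\beta(M)=g'(M)=\log\Big(1+\frac1M\Big),\qquad \tau=\frac{1-\eta}{\eta},
\]
with the conventions $\beta(0)=\infty$, $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$.

A \emph{fading law} is the law of a random variable $\eta$ taking finitely many values in $[0,1]$. The \emph{fading pure-loss channel} is
\[
\rho\mapsto\sum_x\Pr(\eta=x)\,\ket x\bra x\otimes\cL_x(\rho).
\]
Its complement has the same form with $\cL_{1-x}$ in place of $\cL_x$. The \emph{fading amplitude damping channel} is its restriction to $\cH_1$. From now on $B$ and $E$ denote the outputs of the fading channel and of its complement, flags included. We write $B_\eta$ for the output at a fixed transmissivity.

The coherent information of an input $\rho$ to $n$ uses is $I_c(\rho)=S(B^n)-S(E^n)$. We use the following coding theorems. For a finite-dimensional channel, the quantum capacity $Q$ and the private capacity $P$ satisfy $Q\le P$ and
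\[
Q=\sup_n\frac1n\max_\rho I_c(\rho),\qquad
P=\sup_n\frac1n\sup\big[I(U;B^n)-I(U;E^n)\big],
\]
where $U$ is the classical label of an input ensemble \cite{dev05,cwy04}. For the fading pure-loss channel, the capacity $Q(N)$ under the energy constraint is given by the first formula, with a supremum over states of total mean photon number at most $nN$ \cite{wq18}. As in \cite{cls17}, we single-letterize with the telescoping identity
\begin{equation}\label{eq:tel}
S(B^n)-S(E^n)=\sum_{i=1}^n\big[S(B_i|V_i)-S(E_i|V_i)\big],\qquad V_i=(B^{i-1},E_{i+1}^n).
\end{equation}

A channel is \emph{degradable} if its complement can be obtained from it by applying a further channel, and \emph{antidegradable} if its complement is degradable. It is \emph{informationally degradable} if $I(V;B)\ge I(V;E)$ for every state of $VA$. We call it \emph{less noisy} if this holds whenever $V$ is classical.

Call a state $\omega$ of $VA$ \emph{finite} if $V$ is finite-dimensional and $\omega_A$ is supported on some $\cH_d$. Fix $N>0$. For finite $\omega$ let $\bar n=\Tr\omega a^\dagger a$ and
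\[
D_\omega(\eta)=D\big(\cL_\eta(\omega)\,\big\|\,\omega_V\otimes\sigma_{\eta N}\big).
\]
Since $-\log\sigma_M=\beta(M)a^\dagger a+\log(1+M)$, we have
\begin{align}
D_\omega(\eta)&=-S(B_\eta|V)+\beta(\eta N)\,\eta\bar n+\log(1+\eta N)\label{eq:D1}\\
&=-S(B_\eta|V)+g(\eta N)+\eta\beta(\eta N)(\bar n-N).\label{eq:D2}
\end{align}

\begin{definition}
A fading pure-loss channel is \emph{dominant at $\sigma_N$} if $\E D_\omega(\eta)\ge\E D_\omega(1-\eta)$ for every finite state $\omega$.
\end{definition}

\begin{remark}
By data processing, a degradable channel is dominant at every $\sigma_N$. Section \ref{se:inc} shows that the converse fails.
\end{remark}

\section{The quantum capacity of a fading pure-loss channel that is dominant at a thermal state}
\label{se:cap}

\begin{theorem}\label{th:cap}
If a fading pure-loss channel is dominant at $\sigma_N$, then $Q(N)=G(N)$.
\end{theorem}

\subsubsection*{The direct part}

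The input $\sigma_N$ meets the energy constraint. The entropy of the flag cancels between $B$ and $E$, so $I_c(\sigma_N)=G(N)$.

\subsubsection*{The converse part}

Note that $G'(N)=\E[\eta\beta(\eta N)-(1-\eta)\beta((1-\eta)N)]$. We first check that $G'(N)\ge0$. Take $V$ trivial and $\omega=\ket k\bra k$. This input is pure, so $S(B_\eta)=S(B_{1-\eta})$. By \eqref{eq:D2}, dominance then reads $G(N)+G'(N)(k-N)\ge0$. Letting $k\to\infty$ gives $G'(N)\ge0$.

For any finite $\omega$, \eqref{eq:D2} and dominance give
\begin{align*}
S(B|V)-S(E|V)&=G(N)+G'(N)(\bar n-N)-\E\big[D_\omega(\eta)-D_\omega(1-\eta)\big]\\
&\le G(N)+G'(N)(\bar n-N).
\end{align*}
Let $\rho$ be supported on $\cH_d^{\otimes n}$, with total mean photon number $e(\rho)$. Each state of $V_iA_i$ arising in \eqref{eq:tel} is then finite. Summing over $i$ yields
\begin{equation}\label{eq:conv}
I_c(\rho)\le nG(N)+G'(N)\big(e(\rho)-nN\big).
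\end{equation}

Now let $\rho$ be any state with $e(\rho)\le nN$, and let $\rho_d$ be its normalized compression to $\cH_d^{\otimes n}$. Then $\rho_d\to\rho$ in trace norm and $e(\rho_d)\to e(\rho)$. Entropy is continuous on sets of states of bounded mean photon number \cite{win16}, so \eqref{eq:conv} also holds for $\rho$. Since $G'(N)\ge0$, we conclude that $I_c(\rho)\le nG(N)$. \qed

\section{A class of fading laws that are dominant at a thermal state}
\label{se:class}

\begin{definition}
A fading law satisfies condition $(C_N)$ if
\[
\E\big(c-\beta(\eta N)\big)_+\ge\E\big(c-\beta((1-\eta)N)\big)_+\qquad\text{for all }c>0 .
\]
It satisfies condition $(C_\infty)$ if
\[
\E(c-\tau)_+\ge\E(c-1/\tau)_+\qquad\text{for all }c>0 .
\]
\end{definition}

Both sides are piecewise linear in $c$, so each condition is a finite check.

We use the following elementary fact. A continuous, convex, nonincreasing function on $[x_0,\infty]$ that vanishes at $\infty$ is a positive mixture of the functions $x\mapsto(c-x)_+$. The mixing measure is its second derivative.

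\begin{lemma}\label{le:convex}
For every finite state $\omega$ we have $D_\omega(\eta)=f(\beta(\eta N))$, where $f$ is continuous, convex and nonincreasing on $[\beta(N),\infty]$, and $f(\infty)=0$.
\end{lemma}

The proof writes $-f'$ as a Fisher information and applies the monotonicity of such quantities \cite{pet96}. Related arguments are used in \cite{dt18} for the heat semigroup and in \cite{cm17} for the Ornstein--Uhlenbeck semigroup. Here the reference state moves with $\eta$.

\begin{proof}
By \eqref{eq:D1}, $D_\omega(\eta)$ is continuous in $\eta\in[0,1]$ and in the state $\omega$ on $V\otimes\cH_d$, and $D_\omega(0)=0$. We may therefore assume that $\omega$ is positive definite on $V\otimes\cH_d$. For $\eta>0$ so is $\rho=\cL_\eta(\omega)$, because the Kraus operator $\eta^{a^\dagger a/2}$ is invertible. Put $M=\eta N$. Since $d\beta(M)/d\eta=-1/(\eta(M+1))$, we have $f'(\beta(M))=-F(\eta)$, where
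\[
F(\eta)=(M+1)\,\eta\,D_\omega'(\eta).
\]
It suffices to show that $F$ is nonnegative and nondecreasing on $(0,1]$.

\emph{Step 1: a formula for $F$.} Regard $\rho$ as an operator on $V\otimes\cH_{d+1}$, with eigenvalues $p_i$. Let $a_{ij}$ be the entries of $a$ in a corresponding eigenbasis. Then
\begin{equation}\label{eq:sums}
\sum_{i,j}|a_{ij}|^2p_j=\eta\bar n,\qquad \sum_{i,j}|a_{ij}|^2p_i=\eta\bar n+1 .
\end{equation}
Note that $p_i>0$ whenever $a_{ij}\ne0$, because $a$ maps $\cH_{d+1}$ into $\cH_d$. The state evolves by $\eta\,d\rho/d\eta=\frac12(a^\dagger a\rho+\rho a^\dagger a)-a\rho a^\dagger$. Differentiating \eqref{eq:D1} therefore gives
\[
\eta D_\omega'(\eta)=\sum_{i,j}|a_{ij}|^2p_j\log\frac{p_j}{p_i}+\beta(M)\,\eta\bar n+\frac{M-\eta\bar n}{M+1}.
\]
Put $x_i=Mp_i$ and $y_j=(M+1)p_j$. By \eqref{eq:sums}, $M-\eta\bar n=\sum_{i,j}|a_{ij}|^2(x_i-y_j)$. Hence
\[
F(\eta)=\sum_{i,j}|a_{ij}|^2\Big(y_j\log\frac{y_j}{x_i}+x_i-y_j\Big)
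=\int_0^1u\sum_{i,j}\frac{|a_{ij}|^2(y_j-x_i)^2}{ux_i+(1-u)y_j}\,du\ \ge0 ,
\]
where terms with $a_{ij}=0$ are omitted. The numbers $a_{ij}(y_j-x_i)$ are the entries of
\[
X=(M+1)a\rho-M\rho a=a\rho+M[a,\rho].
\]
Completing the square in each entry gives $F(\eta)=\int_0^1u\,\Phi_u(\eta)\,du$, where
\begin{equation}\label{eq:var}
\Phi_u(\eta)=\max_Y\Big\{2\operatorname{Re}\Tr Y^\dagger X-uM\Tr\rho YY^\dagger-(1-u)(M+1)\Tr\rho Y^\dagger Y\Big\}
\end{equation}
and $Y$ ranges over all operators on $V\otimes\cH_{d+1}$.

\emph{Step 2: monotonicity.} Let $0<\theta\le1$. Let $\rho'=\cL_\theta(\rho)$, $M'=\theta M$ and $X'=a\rho'+M'[a,\rho']$ be the corresponding quantities at transmissivity $\theta\eta$. With $b=\sqrt\theta\,a_B+\sqrt{1-\theta}\,a_E$, the definition of $K_\theta$ gives
\[
a_BK_\theta=\sqrt\theta\,K_\theta a,\qquad K_\theta a=bK_\theta,\qquad K_\theta a^\dagger=b^\dagger K_\theta .
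\]
The first identity yields $\cL_\theta(a\rho)=\theta^{-1/2}a\rho'$. The other two yield
\[
\cL_\theta([a,\rho])=\Tr_E[b,K_\theta\rho K_\theta^\dagger]=\theta^{1/2}[a,\rho'] .
\]
Thus $X'=\sqrt\theta\,\cL_\theta(X)$.

The channel $\cL_\theta$ maps operators on $\cH_{d+1}$ to operators on $\cH_{d+1}$. Let $T$ be the adjoint of this restriction; it is unital and completely positive. Given $Y$, put $W=\sqrt\theta\,T(Y)$. Then $\Tr W^\dagger X=\Tr Y^\dagger X'$. The Kadison--Schwarz inequality $T(Y)^\dagger T(Y)\le T(Y^\dagger Y)$, applied to $Y^\dagger$ and to $Y$, gives
\begin{align*}
M\Tr\rho WW^\dagger&\le M'\Tr\rho'YY^\dagger,\\
(M+1)\Tr\rho W^\dagger W&\le(M'+\theta)\Tr\rho'Y^\dagger Y\le(M'+1)\Tr\rho'Y^\dagger Y .
\end{align*}
So the value of $W$ in \eqref{eq:var} at $\eta$ is at least the value of $Y$ at $\theta\eta$. Hence $\Phi_u(\theta\eta)\le\Phi_u(\eta)$ for every $u\in(0,1)$, and $F$ is nondecreasing.
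\end{proof}

\begin{theorem}\label{th:class}
If the fading law satisfies $(C_N)$, then $Q(N)=G(N)$. If it satisfies $(C_\infty)$, then $Q(N)=G(N)$ for every $N>0$. If in addition $0<\eta<1$ almost surely, then
\[
\lim_{N\to\infty}Q(N)=\E\log\frac{\eta}{1-\eta}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{le:convex}, $D_\omega(\eta)$ is a positive mixture of the functions $(c-\beta(\eta N))_+$. So $(C_N)$ implies dominance at $\sigma_N$, and Theorem \ref{th:cap} applies.

Next, $\beta(\eta N)=\log(1+(1+\tau)/N)$ is concave and increasing in $\tau$. Hence $(c-\beta(\eta N))_+$ is a convex nonincreasing function of $\tau$ that vanishes at $\infty$. Replacing $\eta$ by $1-\eta$ replaces $\tau$ by $1/\tau$, so $(C_\infty)$ implies $(C_N)$. The limit follows from $g(x)=\log x+1+o(1)$.
\end{proof}

Condition $(C_N)$ compares the inverse temperatures at the two outputs through all convex nonincreasing functions vanishing at $\infty$. The next claim shows that the comparison through the functions $e^{-k\beta}$ is necessary.

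\begin{claim}\label{cl:nec}
If $\E e^{-k\beta(\eta N)}<\E e^{-k\beta((1-\eta)N)}$ for some integer $k\ge2$, then $Q(N)>G(N)$. In particular, $Q(N)>G(N)$ for all $N>0$ whenever the smallest and largest values of $\eta$ sum to less than $1$.
\end{claim}

\begin{proof}
Let $\delta_M=\partial_M^k\sigma_M$. The ratio of the $j$th entries of $\delta_N$ and $\sigma_N$ is a polynomial in $j$ with positive leading coefficient, so it is bounded below. Also $\Tr\delta_N=\Tr\delta_Na^\dagger a=0$, since $k\ge2$. Thus for small $\epsilon>0$, $\rho=\sigma_N+\epsilon\delta_N$ is a state with mean photon number $N$.

For $\eta>0$ and $M=\eta N$ we have $\cL_\eta(\rho)=\sigma_M+\epsilon\eta^k\delta_M$. Summing a geometric series gives, for small $x$ and $y$,
\[
\Tr\sigma_{M+x}\sigma_{M+y}\sigma_M^{-1}=\Big(1-\frac{xy}{M(M+1)}\Big)^{-1}.
\]
Differentiating $k$ times in each variable gives $\Tr\delta_M^2\sigma_M^{-1}=(k!)^2(M(M+1))^{-k}$. Since $0\le(1+z)\log(1+z)-z\le z^2$ for $z\ge-1$, dominated convergence yields
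\[
S(\cL_\eta(\rho))=g(M)-D(\cL_\eta(\rho)\|\sigma_M)=g(M)-\frac{\epsilon^2(k!)^2}{2N^{2k}}\,e^{-k\beta(M)}+o(\epsilon^2).
\]
This expansion is trivially true at $\eta=0$. Averaging gives $I_c(\rho)>G(N)$ for small $\epsilon$. For the last assertion take $k$ large.
\end{proof}

\section{The capacities of a fading amplitude damping channel}
\label{se:qubit}

In this section $A$ is a qubit, $a=\ket0\bra1$, and $V$ has any finite dimension. The dependence on $\eta$ can now be described for an arbitrary second argument. We use the standard integral of the Kubo--Mori metric along a segment (see \cite{gr22}), and we compute second moments exactly after inverting the adjoint channel. A related comparison of second moments of lifted observables is used in \cite{zw26}.

\begin{lemma}\label{le:rep}
Let $\rho$ and $\sigma$ be positive definite states of $VA$. There is a finite positive measure $m$ on $(0,\infty)$ such that, for all $\eta\in[0,1]$,
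\[
D\big(\cA_\eta(\rho)\,\|\,\cA_\eta(\sigma)\big)=D(\rho_V\|\sigma_V)+\int\frac{\eta}{\eta+r(1-\eta)}\,dm(r).
\]
\end{lemma}

\begin{proof}
The case $\eta=0$ holds for any $m$, so let $\eta>0$. Put $X=\rho-\sigma$ and $\rho_t=\sigma+tX$. For a positive definite $\xi$ and $0<u<1$ let
\[
\Psi_u(X;\xi)=\max_Y\big\{2\operatorname{Re}\Tr Y^\dagger X-u\Tr\xi YY^\dagger-(1-u)\Tr\xi Y^\dagger Y\big\}.
\]
In an eigenbasis of $\xi$ this equals $\sum_{i,j}|X_{ij}|^2/(u\xi_i+(1-u)\xi_j)$. Hence $\int_0^1\Psi_u(X;\rho_t)\,du$ is the second derivative of $t\mapsto D(\rho_t\|\sigma)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
D(\rho\|\sigma)=\int_0^1\!\!\int_0^1(1-t)\,\Psi_u(X;\rho_t)\,du\,dt .
\end{equation}
The same formula holds after applying $\cA_\eta$, which preserves positive definiteness.

Write operators on $VA$ as $2\times2$ matrices whose entries act on $V$. The adjoint of $\cA_\eta$ is the invertible map
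\[
W=T(Y)=K_\eta^\dagger YK_\eta=\begin{pmatrix}Y_{00}&\sqrt\eta\,Y_{01}\\ \sqrt\eta\,Y_{10}&\eta Y_{11}+(1-\eta)Y_{00}\end{pmatrix}.
\]
The orthogonal complement of the range of $K_\eta$ in $\cH_1\otimes\cH_1$ has the orthonormal basis $\sqrt{1-\eta}\,\ket{10}-\sqrt\eta\,\ket{01}$, $-\ket{11}$. In this basis the corresponding component of $YK_\eta$ is
\[
\begin{pmatrix}\sqrt{1-\eta}\,Y_{10}&\sqrt{\eta(1-\eta)}\,(Y_{11}-Y_{00})\\0&-\sqrt{1-\eta}\,Y_{10}\end{pmatrix}
=\sqrt\tau\begin{pmatrix}W_{10}&W_{11}-W_{00}\\0&-W_{10}\end{pmatrix}=\sqrt\tau\,[a,W].
\]
Since $T(Y^\dagger Y)=(YK_\eta)^\dagger(YK_\eta)$, we obtain the exact identity
\begin{equation}\label{eq:key}
T(Y^\dagger Y)=W^\dagger W+\tau\,[a,W]^\dagger[a,W].
\end{equation}
Apply \eqref{eq:key} to $Y$ and to $Y^\dagger$, and change variables from $Y$ to $W$. This gives
\[
\Psi_u\big(\cA_\eta(X);\cA_\eta(\rho_t)\big)=\max_W\big\{2\operatorname{Re}\Tr W^\dagger X-\Lambda(W)-\tau\,\Gamma(W)\big\},
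\]
where
\begin{align*}
\Lambda(W)&=u\Tr\rho_tWW^\dagger+(1-u)\Tr\rho_tW^\dagger W,\\
\Gamma(W)&=u\Tr\rho_t[a,W^\dagger]^\dagger[a,W^\dagger]+(1-u)\Tr\rho_t[a,W]^\dagger[a,W].
\end{align*}

These Hermitian forms do not depend on $\eta$. The form $\Lambda$ is positive definite and $\Gamma$ is positive semidefinite. Choose a $\Lambda$-orthonormal basis $W_j$ that diagonalizes $\Gamma$, with eigenvalues $r_j\ge0$. The maximum then equals
\[
\sum_j\frac{|\Tr W_j^\dagger X|^2}{1+\tau r_j}.
\]
The kernel of $\Gamma$ consists of the operators that commute with $a$ and $a^\dagger$, that is, the operators acting on $V$ alone. So the terms with $r_j=0$ sum to $\Psi_u(X_V;(\rho_t)_V)$, and by \eqref{eq:taylor} they integrate to $D(\rho_V\|\sigma_V)$.

Let $m$ be the integral of the measures $\sum_{j:r_j>0}|\Tr W_j^\dagger X|^2\delta_{r_j}$ against $(1-t)\,du\,dt$, where $\delta_r$ is the point mass at $r$. Its total mass is at most $D(\rho\|\sigma)$. Since $1/(1+\tau r)=\eta/(\eta+r(1-\eta))$, the lemma follows.
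\end{proof}

Every $r>1$ is approached by a simple classical ensemble. Let $U$ be a uniform bit, and let the input be diagonal with weight $q\pm\epsilon$ on $\ket1$ according to $U$, where $0<q<1$. Expanding $h$ gives
\begin{equation}\label{eq:test}
I(U;B_\eta)=\frac{\epsilon^2}{2q(1-q)}\cdot\frac{\eta}{\eta+r(1-\eta)}+o(\epsilon^2),\qquad r=\frac1{1-q}.
\end{equation}
We can now prove the conjecture of \cite{sw24}.

\begin{theorem}\label{th:rev}
Let $0<\eta_1<\eta_2<1$. For every state $\omega$ of $VA$,
\[
I(V;B_{\eta_1})\ \ge\ \frac{\eta_1(1-\eta_2)}{\eta_2(1-\eta_1)}\,I(V;B_{\eta_2}).
\]
The constant cannot be increased.
\end{theorem}

\begin{proof}
By continuity we may take $\omega$ positive definite. Apply Lemma \ref{le:rep} with $\rho=\omega$ and $\sigma=\omega_V\otimes\omega_A$, so that $D(\rho_V\|\sigma_V)=0$. With $\tau_i=(1-\eta_i)/\eta_i$, the ratio of the two integrands is $(1+\tau_2r)/(1+\tau_1r)\ge\tau_2/\tau_1$. This proves the inequality. Letting $\epsilon\to0$ and then $q\to1$ in \eqref{eq:test} shows that it is sharp.
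\end{proof}

For a fading law and $s\ge0$ define
\[
\Delta(s)=\E\,\frac{2\eta-1}{1+s\,\eta(1-\eta)} .
\]
Combining the two fractions below over a common denominator gives
\begin{equation}\label{eq:Delta}
\E\Big[\frac{\eta}{\eta+r(1-\eta)}-\frac{1-\eta}{1-\eta+r\eta}\Big]=\Delta\Big(\frac{(1-r)^2}{r}\Big),\qquad r>0 .
\end{equation}

\begin{theorem}\label{th:qubit}
Consider a fading amplitude damping channel.
\begin{enumerate}
\item The following are equivalent: $\Delta(s)\ge0$ for all $s\ge0$; the channel is informationally degradable; the channel is less noisy. In this case
\[
Q=P=\max_{0\le q\le1}\E\big[h(\eta q)-h((1-\eta)q)\big].
\]
\item $P=0$ if and only if $\Delta(s)\le0$ for all $s\ge0$. In this case $Q=0$ as well.
\end{enumerate}
\end{theorem}

\subsubsection*{The direct part}

The diagonal input with weight $q$ on $\ket1$ has coherent information $\E[h(\eta q)-h((1-\eta)q)]$. So the maximum in Part 1 is at most $Q$, and $Q\le P$.

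By \eqref{eq:test} and \eqref{eq:Delta}, the ensemble in \eqref{eq:test} satisfies
\[
I(U;B)-I(U;E)=\frac{\epsilon^2}{2q(1-q)}\,\Delta\Big(\frac{q^2}{1-q}\Big)+o(\epsilon^2).
\]
As $q$ varies, $q^2/(1-q)$ covers $(0,\infty)$, and $\Delta$ is continuous at $0$. Hence a less noisy channel has $\Delta\ge0$ everywhere, and $P>0$ if $\Delta$ is positive anywhere.

\subsubsection*{The converse part}

Suppose that $\Delta\ge0$. By Lemma \ref{le:rep} and \eqref{eq:Delta}, the relative entropy of any two positive definite states of $VA$ is at least as large on $VB$ as on $VE$. By continuity of mutual information it follows that, for all states and all classical $U$,
\begin{equation}\label{eq:two}
I(V;B)\ge I(V;E),\qquad I(U;VB)\ge I(U;VE).
\end{equation}
The first inequality is informational degradability, which implies that the channel is less noisy. This closes the chain of equivalences. The capacity formula now follows along the lines of \cite{wat12,cls17}.

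Applying the second inequality to one use at a time gives $I(U;B^n)\ge I(U;E^n)$ for every ensemble. For an ensemble $\{p_u,\rho_u\}$ with average $\rho$ we have
\begin{equation}\label{eq:ens}
I(U;B^n)-I(U;E^n)=I_c(\rho)-\sum_up_uI_c(\rho_u).
\end{equation}
Pure states have zero coherent information, so \eqref{eq:ens} for pure-state ensembles shows that $I_c\ge0$ on all $n$-letter inputs. Therefore the left side of \eqref{eq:ens} is always at most $I_c(\rho)$.

The first inequality in \eqref{eq:two} says that $S(B|V)-S(E|V)\le S(B)-S(E)$. By \eqref{eq:tel}, $I_c(\rho)\le\sum_iI_c(\rho_{A_i})$. Finally, $I_c$ is concave by \eqref{eq:ens}, and it is invariant under conjugation of the input by $\operatorname{diag}(1,-1)$. So its single-letter maximum is attained at a diagonal state. This proves Part 1.

If $\Delta\le0$, the inequalities in \eqref{eq:two} are reversed. Then $I(U;B^n)\le I(U;E^n)$ for every $n$ and every ensemble, so $Q=P=0$. \qed

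\section{On relationships between the classes of fading laws}
\label{se:inc}

Say that a fading law is \emph{stochastically ordered} if $\Pr(\eta>c)\ge\Pr(1-\eta>c)$ for all $c$.

\begin{claim}\label{cl:incl}
The following relationships hold.
\begin{itemize}
\item[$(i)$] For the fading pure-loss channel, stochastically ordered $\Leftrightarrow$ degradable $\Leftrightarrow$ less noisy.
\item[$(ii)$] Stochastically ordered $\Rightarrow(C_\infty)\Rightarrow\Delta\ge0$, and neither implication can be reversed.
\item[$(iii)$] For the fading pure-loss channel, dominant at every $\sigma_N$ $\nRightarrow$ less noisy.
\item[$(iv)$] For the fading amplitude damping channel, informationally degradable $\nRightarrow$ degradable.
\item[$(v)$] A fading amplitude damping channel can have $P=0$ although it is not antidegradable and its Choi state does not have a positive partial transpose.
\end{itemize}
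\end{claim}

\begin{proof}
Part $(i)$: If the law is stochastically ordered, we can couple $\eta$ with a variable $\eta'\le\eta$ distributed as $1-\eta$. The receiver draws $\eta'$ and applies $\cL_{\eta'/\eta}$ (or nothing, if $\eta=0$), which simulates the complement. Degradable implies less noisy by data processing.

Now suppose that the channel is less noisy. By \eqref{eq:ens}, $I_c$ is concave along $\rho_\epsilon=\epsilon\ket0\bra0+(1-\epsilon)\ket k\bra k$. With $\pi=(1-\eta)^k$, a direct computation gives
\[
-\epsilon(1-\epsilon)\frac{d^2}{d\epsilon^2}S(\cL_\eta(\rho_\epsilon))=\frac{\epsilon(1-\pi)}{\epsilon+(1-\epsilon)\pi}.
\]
By concavity, the mean of this expression under the law of $\eta$ is at least its mean under the law of $1-\eta$. Take $\epsilon=(1-c)^k$ with $0<c<1$, and let $k\to\infty$. The expression tends to $1$ if $\eta>c$ and to $0$ if $\eta<c$. So $\Pr(\eta>c)\ge\Pr(1-\eta>c)$ for all but finitely many $c$, and hence for all $c$ by right continuity.

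Part $(ii)$: The function $(c-\tau)_+$ is nondecreasing in $\eta$, which gives the first implication. The function $1/(1+\tau r)$ is convex and decreasing in $\tau$ and vanishes at $\infty$. With \eqref{eq:Delta} this gives the second. Strictness follows from Claim \ref{cl:ex}.

Part $(iii)$ follows from Parts $(i)$ and $(ii)$ and the proof of Theorem \ref{th:class}. Parts $(iv)$ and $(v)$ follow from Parts 4 and 5 of Claim \ref{cl:ex}.
\end{proof}

\begin{remark}
Smith and Wu \cite{sw24} anticipated Parts $(iv)$ and $(v)$ conditionally on their conjecture. A qutrit channel with the properties in Part $(v)$ is given in \cite{zw26}.
\end{remark}

\appendix
\section*{Appendix}

Let $\eta=0.9$ with probability $p$ and $\eta=0.4$ with probability $1-p$.

\begin{claim}\label{cl:ex}
This fading law has the following properties.
\begin{enumerate}
\item It is stochastically ordered if and only if $p\ge\frac12$.
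\item It satisfies $(C_\infty)$ if and only if $p\ge\frac38$.
\item If $p\le0.24$, the fading pure-loss channel has $Q(N)>G(N)$ for all large $N$.
\item $\Delta\ge0$ if and only if $p\ge\frac15$. For $p<\frac27$ the fading amplitude damping channel is not degradable.
\item $\Delta\le0$ if and only if $p\le\frac3{35}$. For $p>0$ the fading amplitude damping channel is not antidegradable, and its Choi state does not have a positive partial transpose.
\end{enumerate}
\end{claim}

\begin{proof}
The variable $1-\eta$ takes the values $0.1$ and $0.6$. The only nontrivial comparison in Part 1 is at $0.4\le c<0.6$, where it reads $p\ge1-p$.

For Part 2, $\tau$ takes the values $\frac19,\frac32$ and $1/\tau$ takes the values $9,\frac23$. The function $\E(c-\tau)_+-\E(c-1/\tau)_+$ vanishes for $c\le\frac19$. It has slopes $p$, $2p-1$, $p$, $0$ on the successive intervals that start at $\frac19,\frac23,\frac32,9$. So it is nonnegative if and only if it is nonnegative at $c=\frac32$, where it equals $(40p-15)/18$.

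For Part 3, take $k=\lfloor N\rfloor$ in Claim \ref{cl:nec}. As $N\to\infty$, $e^{-k\beta(\eta N)}\to e^{-1-\tau}$. So it suffices that
\[
p\,(e^{-1/9}-e^{-9})<(1-p)(e^{-2/3}-e^{-3/2}).
\]
The first bracket is less than $0.895$ and the second exceeds $0.290$, so this holds for $p\le0.24$.

For Parts 4 and 5,
\[
\Delta(s)=\frac{(p-0.2)+(0.21p-0.018)s}{(1+0.09s)(1+0.24s)},
\]
which gives both thresholds. For $0\le c<1$, the positive part of $(1-c)\cA_\eta(\ket0\bra0)-\cA_\eta(\ket1\bra1)$ has trace $(\eta-c)_+$. The trace of the positive part cannot increase under a channel. Degradability therefore requires $\E(\eta-c)_+\ge\E(1-\eta-c)_+$, and antidegradability requires the reverse inequality. At $c=0.4$ the former reads $0.5p\ge0.2(1-p)$, that is, $p\ge\frac27$. At $c=0.6$ the latter reads $0.3p\le0$.

Finally, the partial transpose of the Choi state of $\cA_\eta$ has the principal submatrix
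\[
\frac12\begin{pmatrix}0&\sqrt\eta\\ \sqrt\eta&1-\eta\end{pmatrix},
\]
whose determinant is negative for $\eta>0$. The Choi state of the fading channel is a weighted direct sum of such states.
\end{proof}

\end{document}
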